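\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{On a Counting Theorem of Skriganov, Technau and Widmer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Technau and Widmer's generalisation
of Skriganov's counting theorem, which estimates the number of points in an
aligned box of a lattice with weakly admissible dual. The proof consists of one
application of the Poisson summation formula, in which all non-zero frequencies
vanish, and an induction over the coordinates. It yields a smaller error term,
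in which the function $\nu(\Gamma^\perp,\cdot)$ occurs only once. As an
application, we sharpen an estimate for the number of Diophantine
approximations with bounded denominator.
\end{abstract}

\maketitle

\section{Introduction}

This note has three aims. The first is to give a simple proof of the counting
theorem of Technau and Widmer \cite[Thm.~1]{TW}, independent of the theorem of
Skriganov \cite[Thm.~6.1]{Sk98} from which they derived it. The second is to
improve its error term, which the proof does at no extra cost. The third is to
carry this improvement over to the counting of Diophantine approximations.

We begin with the notation, which is essentially that of \cite{TW}. Throughout,
$n\geq2$, and $f\ll g$ stands for $f\leq Cg$ with a constant $C>0$ depending at
most on the parameters shown as subscripts. For a unimodular lattice
$\Gamma\subseteq\IR^n$ we denote by $\Gamma^\perp$ the dual lattice, consisting
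of all $\xi\in\IR^n$ with $\langle\xi,x\rangle\in\IZ$ for every $x\in\Gamma$.
With $\gamma_n$ the Hermite constant, and $\rho>\gamma_n^{1/2}$, put
\[
\nu(\Gamma,\rho)\coloneqq
\min\bigl\{|x_1\cdots x_n|:\ x\in\Gamma,\ 0<\|x\|_2<\rho\bigr\}.
\]
This function of $\rho$ is non-increasing, and $\Gamma$ is called weakly
admissible if it never vanishes. Recall that $1<\gamma_n\leq n$. Applying the
inequality of arithmetic and geometric means to a shortest non-zero vector of
$\Gamma$, we get
\begin{equation}\label{eq:nu1}
\nu(\Gamma,\rho)\leq1.
\end{equation}
An aligned box is a set
\[
B=[y_1,y_1+t_1]\times\cdots\times[y_n,y_n+t_n]
\]
with $y_i\in\IR$ and $t_i>0$. Its volume and its distortion are
\[
V\coloneqq t_1\cdots t_n,\qquad
T\coloneqq\frac{V^{1/n}}{\min\{t_1,\ldots,t_n\}}\geq1.
\]
The theorem in question is the following.

\begin{thm}[Technau and Widmer]\label{thm:TW}
Let $\Gamma\subseteq\IR^n$ be a unimodular lattice whose dual is weakly
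admissible. For every aligned box $B$ and every $\rho>\gamma_n^{1/2}$ we have
\begin{equation}\label{eq:TW}
|\#(\Gamma\cap B)-V|\ll_n\frac{1}{\nu(\Gamma^\perp,T^\star)}
\biggl(\frac{V^{1-1/n}}{\sqrt\rho}
+\frac{R^{n-1}}{\nu(\Gamma^\perp,2^RT)}\biggr),
\end{equation}
where $T^\star\coloneqq\max\{\gamma_n,T\}$ and
$R\coloneqq n^2+\log\bigl(\rho^n/\nu(\Gamma^\perp,\rho T)\bigr)$.
\end{thm}

What we prove, in Section \ref{sec:count}, is a sharper estimate. Theorem
\ref{thm:TW} follows from it in a few lines, which are given in Section
\ref{sec:compare}.

\begin{thm}\label{thm:new}
Let $\Gamma\subseteq\IR^n$ be a unimodular lattice, let $B$ be an aligned box,
and let $\rho>\gamma_n^{1/2}$ be such that $\nu(\Gamma^\perp,\rho T)>0$. Then
\begin{equation}\label{eq:new}
|\#(\Gamma\cap B)-V|\ll_n\frac{V^{1-1/n}}{\rho}
+\frac{\bigl(\log(2+\rho V^{1/n})\bigr)^{n-1}}{\nu(\Gamma^\perp,\rho T)}.
\end{equation}
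\end{thm}

Suppose, for instance, that $\Gamma^\perp$ is admissible, i.e., that
$\nu(\Gamma^\perp,\cdot)\geq\nu_0$ for some $\nu_0>0$. Then the choice
$\rho=\gamma_n+V$ gives Skriganov's bound \cite[Thm.~1.1]{Sk94} in the form
\[
|\#(\Gamma\cap B)-V|\ll_n\nu_0^{-1}(\log(2+V))^{n-1}.
\]

Let us compare the proof with the earlier ones. Technau and Widmer rescale $B$
to a cube and apply \cite[Thm.~6.1]{Sk98}, whose dependence on the lattice they
extract by going through Skriganov's proof. That theorem bounds the error by a
sum of reciprocal powers of first minima along an orbit of $\Gamma^\perp$ under
diagonal matrices, and the resulting quantities are then estimated by the
geometry of numbers. Recently, Skriganov \cite{Sk26} has given a simplified
version of his method, for the lattice sums attached to a special family of
lattices. There the Fourier series is split by a dyadic partition of unity in
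$n-1$ coordinates, each piece is transformed back by Poisson summation, and the
outcome is estimated through the decay of Fourier integrals and Mahler's
relations for successive minima. Bounds of a related kind for Korobov lattices
were obtained by Bykovskii \cite{By} by means of relative minima. For error terms
involving $\nu(\Gamma,\cdot)$ in place of $\nu(\Gamma^\perp,\cdot)$, see Widmer
\cite{Wi}.

We keep Skriganov's idea of decomposing $n-1$ coordinates dyadically and letting
the lattice dictate the scale in the remaining one. The difference is that our
pieces are \emph{non-negative} functions with compactly supported Fourier
transform. So we may replace the remaining side of the box by a majorant or a
minorant whose spectrum is so small that the lattice sum \emph{equals} the
integral. No Fourier series is left to be estimated, and neither orbits of
lattices nor successive minima appear. The argument is specific to boxes and to
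error terms expressed by $\nu$; we do not reprove Skriganov's bound by orbit
sums, or his results for general polyhedra.

The ingredients themselves are known. Majorants and minorants of an interval
with compactly supported Fourier transform go back to Beurling and Selberg; see
\cite{Va}. Majorants that depend monotonically on the scale were constructed by
Carneiro and Littmann \cite{CL}, who telescoped their non-negative differences
to prove a weighted Hilbert inequality. Lemma \ref{lem:major} below is a smooth,
non-extremal variant of their construction. The use of a dual lattice that avoids
a hyperbolic cross, as in Lemma \ref{lem:exact}, is standard in numerical
integration; see, e.g., Frolov \cite{Fr}.

We turn to the application. Let $\alpha\in(0,1)$ be irrational, and let
$\phi:(0,\infty)\to(0,1)$ be non-increasing with
\begin{equation}\label{eq:phi}
q\,|p+q\alpha|\geq\phi(q)\qquad\text{for all }(p,q)\in\IZ\times\IN,
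\end{equation}
where $\IN=\{1,2,\ldots\}$. For $y\in\IR$ and $\varepsilon,t>0$ put
\[
N_{\alpha,y}(\varepsilon,t)\coloneqq
\#\bigl\{(p,q)\in\IZ^2:\ 0\leq p+q\alpha-y\leq\varepsilon,\ 1\leq q\leq t\bigr\}.
\]

\begin{cor}\label{cor}
If $\varepsilon t>4$ and $0<\varepsilon<\sqrt\alpha$, then
\[
|N_{\alpha,y}(\varepsilon,t)-\varepsilon t|
\ll_\alpha\frac{\log(\varepsilon t)}{\phi(4t)}.
\]
\end{cor}

Under the same hypotheses, \cite[Cor.~1]{TW} gives the error term
$(\log E)/\phi(E')^2$ with certain quantities $E>\varepsilon t$ and $E'>4t$.
Thus we save a full power of $\phi$.

\section{A sharper version of the counting theorem}\label{sec:count}

Let $\chi$ be the characteristic function of $[0,1]$, and write
$\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$. For $h>0$ let
$\cS_h$ be the space of Schwartz functions $f:\IR\to\IR$ with
$\widehat f(\xi)=0$ for $|\xi|\geq1/h$. Note that $\cS_{2h}\subseteq\cS_h$.
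The proof of Theorem \ref{thm:new} rests on three lemmata, the first of which
does not involve the lattice.

\begin{lem}\label{lem:major}
There are an absolute constant $c>0$ and, for every $h>0$, functions
$f_h^\pm\in\cS_h$ such that
\[
f_h^-\leq\chi\leq f_h^+\leq f_{2h}^+
\qquad\text{and}\qquad\int f_h^\pm=1\pm ch.
\]
\end{lem}

\begin{proof}
Take a non-zero $w\in\cS_1$ with $w\geq0$, say $w=|\widehat\omega|^2$ with
$\omega\neq0$ smooth and supported in $[-\frac12,\frac12]$. After translating
$w$ we may assume that $\int uw(u)\,du=1$. Put
\[
\Phi(x)\coloneqq\int_{-\infty}^xuw(u)\,du,\qquad
r\coloneqq\mathbf 1_{(0,\infty)}-\Phi.
\]
Then $r(x)$ is the integral of $|u|w(u)$ over $(-\infty,x]$ if $x\leq0$, and
over $[x,\infty)$ if $x>0$. Hence $r$ is non-negative and decays rapidly, and
for each $x$ the value $r(x/h)$ is non-decreasing in $h$. Define
\begin{alignat*}{2}
f_h^+(x)&\coloneqq1-\Phi\Bigl(\frac{-x}h\Bigr)-\Phi\Bigl(\frac{x-1}h\Bigr)
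&&=\chi(x)+r\Bigl(\frac{-x}h\Bigr)+r\Bigl(\frac{x-1}h\Bigr),\\
f_h^-(x)&\coloneqq\Phi\Bigl(\frac xh\Bigr)+\Phi\Bigl(\frac{1-x}h\Bigr)-1
&&=\mathbf 1_{(0,1)}(x)-r\Bigl(\frac xh\Bigr)-r\Bigl(\frac{1-x}h\Bigr).
\end{alignat*}
The expressions on the right give the inequalities, the integrals with
$c=2\int r$, and the rapid decay of $f_h^\pm$. Since $\Phi'(u)=uw(u)$ lies in
$\cS_1$, the expressions on the left show that $(f_h^\pm)'\in\cS_h$. So
$f_h^\pm$ is a Schwartz function, and $\xi\widehat{f_h^\pm}(\xi)=0$ for
$|\xi|\geq1/h$.
\end{proof}

For the rest of this section we fix $\Gamma$, $B$ and $\rho$ as in Theorem
\ref{thm:new}, and we abbreviate
\[
\nu\coloneqq\nu(\Gamma^\perp,\rho T),\qquad
\delta\coloneqq\frac{\sqrt n}{\rho V^{1/n}}.
\]
For bounded, rapidly decaying measurable functions $g_1,\ldots,g_n$ on $\IR$ we
consider the multilinear form
\begin{equation}\label{eq:D}
D(g_1,\ldots,g_n)\coloneqq
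\sum_{x\in\Gamma}\prod_{i=1}^ng_i\Bigl(\frac{x_i-y_i}{t_i}\Bigr)
-V\prod_{i=1}^n\int g_i.
\end{equation}
We have to estimate $D(\chi,\ldots,\chi)=\#(\Gamma\cap B)-V$. The next lemma
contains all that we use about the lattice.

\begin{lem}\label{lem:exact}
Suppose that $g_i\in\cS_{h_i}$ and $h_i\geq\delta$ for $1\leq i\leq n$, and that
$Vh_1\cdots h_n\geq1/\nu$. Then $D(g_1,\ldots,g_n)=0$.
\end{lem}

\begin{proof}
The Poisson summation formula for Schwartz functions gives
\[
D(g_1,\ldots,g_n)=V\sum_{\xi\in\Gamma^\perp\setminus\{0\}}
e^{-2\pi i\langle y,\xi\rangle}\,
\widehat{g_1}(t_1\xi_1)\cdots\widehat{g_n}(t_n\xi_n).
\]
In a non-zero term we would have $|\xi_i|<1/(t_ih_i)$ for all $i$, and therefore
\[
0<\|\xi\|_2<\frac{\sqrt n}{\delta\min_it_i}=\rho T,\qquad
|\xi_1\cdots\xi_n|<\frac1{Vh_1\cdots h_n}\leq\nu.
\]
This contradicts the definition of $\nu$.
\end{proof}

By a \emph{bump of width $h$} we mean a function $g\in\cS_h$ with $g\geq0$ and
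$\int g\leq(1+2c)h$. Let $m\geq0$ be the least integer with
$\ell\coloneqq2^m\delta\geq1$. By Lemma \ref{lem:major}, the differences
$f_{2h}^+-f_h^+$ and $f_h^+-f_h^-$ are bumps of width $h$, and $f_\ell^+$ is a
bump of width $\ell$. Thus the identities
\begin{equation}\label{eq:tele}
f_\delta^+=f_\ell^+-\sum_{j=0}^{m-1}
\bigl(f_{2^{j+1}\delta}^+-f_{2^j\delta}^+\bigr),\qquad
f_\delta^-=f_\delta^+-\bigl(f_\delta^+-f_\delta^-\bigr)
\end{equation}
express each of $f_\delta^\pm$ as a signed sum of bumps of widths
$\delta,2\delta,\ldots,2^m\delta$, with no width occurring more than twice.
We now replace the arguments of $D$ by $\chi$, one at a time.

\begin{lem}\label{lem:induct}
Let $1\leq d\leq n$. For $d<i\leq n$ let $g_i$ be a bump of width
$h_i\geq\delta$, and put $P\coloneqq Vh_{d+1}\cdots h_n$ (so $P=V$ if $d=n$).
Then
\[
|D(\chi,\ldots,\chi,g_{d+1},\ldots,g_n)|
\ll_nP\delta\ell^{d-1}+\frac{(m+1)^{d-1}}{\nu}.
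\]
\end{lem}

\begin{proof}
Write $L(f)\coloneqq D(\chi,\ldots,\chi,f,g_{d+1},\ldots,g_n)$, with $f$ in the
$d$-th place, and $M\coloneqq V\prod_{i>d}\int g_i\ll_nP$. Then $L(f)+M\int f$
is the lattice sum in \eqref{eq:D}. It is monotone in $f$, because all the other
factors are non-negative. Hence Lemma \ref{lem:major} yields
\begin{equation}\label{eq:sandwich}
L(f_h^-)-cMh\leq L(\chi)\leq L(f_h^+)+cMh\qquad\text{for every }h>0.
\end{equation}

If $d=1$, we take $h=\delta+1/(\nu P)$. Then $L(f_h^\pm)=0$ by Lemma
\ref{lem:exact}, and \eqref{eq:sandwich} gives
$|L(\chi)|\ll_nPh=P\delta+1/\nu$, as claimed.

Now let $d>1$, and assume the lemma for $d-1$. For every bump $g$ of width
$2^j\delta$ with $j\geq0$ it says that
\[
|L(g)|\ll_n(2^j\delta P)\,\delta\ell^{d-2}+\frac{(m+1)^{d-2}}{\nu}.
\]
We sum this over the bumps in \eqref{eq:tele}. Since
$\sum_{j=0}^m2^j\delta<2\ell$, we obtain
\[
|L(f_\delta^\pm)|\ll_nP\delta\ell^{d-1}+\frac{(m+1)^{d-1}}{\nu}.
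\]
As $\ell\geq1$, the claim follows from \eqref{eq:sandwich} with $h=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
The case $d=n$ of Lemma \ref{lem:induct} reads
\[
|\#(\Gamma\cap B)-V|\ll_nV\delta\ell^{n-1}+\frac{(m+1)^{n-1}}{\nu}.
\]
By the minimality of $m$ we have
$m+1\ll\log(2+1/\delta)\leq\log(2+\rho V^{1/n})$ and $\ell\leq\max\{2,\delta\}$.
The latter implies
\[
V\delta\ell^{n-1}\ll_nV\delta+V\delta^n
\ll_n\frac{V^{1-1/n}}{\rho}+\frac1{\rho^n}.
\]
Finally, $\rho^{-n}\leq1\leq1/\nu$ by \eqref{eq:nu1}, and \eqref{eq:new} follows.
\end{proof}

\section{Comparing the two error terms}\label{sec:compare}

It remains to check that \eqref{eq:new} implies \eqref{eq:TW} for all values of
the parameters.

\begin{proof}[Proof of Theorem \ref{thm:TW}]
Let $\nu=\nu(\Gamma^\perp,\rho T)$ and $H\coloneqq\rho^n/\nu$, so that
$R=n^2+\log H$, and $H\geq\rho^n>1$ by \eqref{eq:nu1}. The inequality
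$\log x\leq\log H+x/H$ shows that
\[
\log(2+\rho V^{1/n})\leq R+\rho V^{1/n}/H.
\]
Moreover,
$(\rho V^{1/n}/H)^{n-1}\leq\rho^{n-1}V^{1-1/n}/H=\nu V^{1-1/n}/\rho$.
Hence Theorem \ref{thm:new} gives
\begin{equation}\label{eq:withR}
|\#(\Gamma\cap B)-V|\ll_n\frac{V^{1-1/n}}{\rho}
+\frac{R^{n-1}}{\nu(\Gamma^\perp,\rho T)}.
\end{equation}
Now $2^R\geq\rho^{n\log2}\geq\rho$, and so
$\nu(\Gamma^\perp,\rho T)\geq\nu(\Gamma^\perp,2^RT)$. Since also
$\rho\geq\sqrt\rho$, and $\nu(\Gamma^\perp,T^\star)\leq1$ by \eqref{eq:nu1}, the
right-hand side of \eqref{eq:withR} is at most that of \eqref{eq:TW}.
\end{proof}

\section{An Application - Proof of Corollary \ref{cor}}

We follow the reduction in \cite[Sec.~4]{TW}, with Theorem \ref{thm:new} in
place of Theorem \ref{thm:TW}. It uses the unimodular lattice and the box
\begin{align*}
\Gamma&\coloneqq\alpha^{-1/2}\{(p+q\alpha,\,p+2q\alpha):\ p,q\in\IZ\},\\
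B&\coloneqq\alpha^{-1/2}\bigl([y,y+\varepsilon]\times[y,y+\alpha t]\bigr).
\end{align*}
The following estimate is \cite[Lemma~6]{TW}; we include its short proof.

\begin{lem}\label{lem:dio}
For $s>\gamma_2^{1/2}$ we have $\nu(\Gamma^\perp,s)\geq\phi(4s/\sqrt\alpha)/4$.
\end{lem}

\begin{proof}
The dual of a unimodular planar lattice is its rotation by a right angle, so
$\nu(\Gamma^\perp,s)=\nu(\Gamma,s)$. Consider a non-zero point
$\alpha^{-1/2}(z,z')\in\Gamma$ of norm less than $s$, where $z=p+q\alpha$ and
$z'=p+2q\alpha$. If $q=0$, then $|zz'|/\alpha\geq1$. Otherwise we may assume
$q>0$. From $z'-z=q\alpha$ and \eqref{eq:phi} we get
\[
\frac{q\alpha}2\leq\max\{|z|,|z'|\}<\sqrt\alpha\,s,\qquad
\min\{|z|,|z'|\}\geq\frac{\phi(2q)}{2q}.
\]
Therefore $|zz'|/\alpha\geq\phi(2q)/4\geq\phi(4s/\sqrt\alpha)/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Among the integer pairs $(p,q)$ with $u\coloneqq p+q\alpha-y\in[0,\varepsilon]$,
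those counted by $N_{\alpha,y}(\varepsilon,t)$ are given by $1\leq q\leq t$, and
those counted by $\#(\Gamma\cap B)$ are given by $0\leq q+u/\alpha\leq t$. The
two conditions agree unless $q$ is within $\alpha^{-1/2}$ of $0$ or $t$. As
$\varepsilon<1$, each $q$ occurs in at most one pair, and thus
\[
|N_{\alpha,y}(\varepsilon,t)-\#(\Gamma\cap B)|\ll_\alpha1.
\]
The box $B$ has volume $V=\varepsilon t>4$, and its shorter side has length
$\varepsilon/\sqrt\alpha<1$. We choose
$\rho=\sqrt{\varepsilon t}>2>\gamma_2^{1/2}$, so that $\rho T=\sqrt\alpha\,t$.
Theorem \ref{thm:new} and Lemma \ref{lem:dio} now give
\[
|\#(\Gamma\cap B)-\varepsilon t|
\ll1+\frac{\log(2+\varepsilon t)}{\phi(4t)}
\ll\frac{\log(\varepsilon t)}{\phi(4t)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{By} V.~A. Bykovskii, \emph{The discrepancy of the Korobov lattice
points}, Izv. Math. \textbf{76} (2012), no.~3, 446--465.

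\bibitem{CL} E.~Carneiro and F.~Littmann, \emph{Monotone extremal functions and
the weighted Hilbert's inequality}, Port. Math. \textbf{81} (2024), no.~1/2,
127--134.

\bibitem{Fr} K.~K. Frolov, \emph{Upper error bounds for quadrature formulas on
function classes}, Dokl. Akad. Nauk SSSR \textbf{231} (1976), 818--821.

\bibitem{Sk94} M.~M. Skriganov, \emph{Constructions of uniform distributions in
terms of geometry of numbers}, Algebra i Analiz \textbf{6} (1994), no.~3,
200--230.

\bibitem{Sk98} M.~M. Skriganov, \emph{Ergodic theory on $\mathrm{SL}(n)$,
Diophantine approximations and anomalies in the lattice point problem}, Invent.
Math. \textbf{132} (1998), no.~1, 1--72.

\bibitem{Sk26} M.~M. Skriganov, \emph{Multiplicative Diophantine approximation
and bounds for lattice sums}, arXiv:2605.13640 (2026).

\bibitem{TW} N.~Technau and M.~Widmer, \emph{On a counting theorem of
Skriganov}, arXiv:1611.02649 (2016); our references are to this text. See also
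\emph{Counting lattice points and weak admissibility of a lattice and its dual},
Israel J. Math. \textbf{240} (2020), 99--117.

\bibitem{Va} J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis},
Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem{Wi} M.~Widmer, \emph{Weak admissibility, primitivity, o-minimality, and
Diophantine approximation}, Mathematika \textbf{64} (2018), 475--496.

\end{thebibliography}
\end{document}
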